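\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\sm}[1]{\langle #1\rangle_{+}}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\call}{\rightsquigarrow}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\init}{\mathit{init}}

\begin{document}

\title{Deciding strong normalization modulo AC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the simply typed $\lambda$-calculus extended with higher-order
rewrite rules applied modulo associativity and commutativity (AC). The General
Schema gives a sufficient condition for strong normalization, in which
recursive calls must decrease strictly. We allow recursive calls that merely do
not increase in the multiset ordering and that may take arbitrary closed
arguments of base type. We prove that strong normalization modulo AC is
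decidable for these systems, and that it fails only if there is a loop.

The class contains G\"odel's System T, Petri nets, all right-ground systems
modulo AC and several classes known to be decidable without equations. Relaxing
either of our two conditions for a single rule makes the problem undecidable.
For ground rules, we show that termination modulo AC is PSPACE-complete.
\end{abstract}

\section{Introduction}

To build associativity and commutativity into the conversion rule of a proof
assistant, one needs to know that $\beta$-reduction and rewriting modulo AC
terminate together. Blanqui \cite{blanqui03} approaches this question in two
ways. Higher-order rules have to satisfy the General Schema \cite{jo91,bjo02},
that is, their recursive calls have to decrease strictly (see \cite{blanqui16}
for orderings compatible with the equations). First-order rules are simply
assumed to terminate modulo the equations. In neither case do we learn anything
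about a system that is rejected.

Without equations and without $\beta$, termination can be \emph{decided} for
ground systems \cite{hl78}, even in polynomial time \cite{plaisted93}, for
right-ground systems \cite{dershowitz81}, for right-shallow right-linear
systems \cite{gt05,ght07}, and for systems whose dependency pairs are
restricted in similar ways, such as semi-constructor systems \cite{ws06,uss10}.
The work closest to ours is that of Bargu\~n\'o, Godoy, Huntingford and Tiwari
\cite{bght10}, who decide termination of right-shallow right-linear systems
modulo permutative theories. These theories include commutativity but not
associativity. Modulo associativity alone, ground rules already encode string
rewriting, so termination is undecidable \cite{hl78}. Modulo AC, reachability is
decidable for ground rules \cite{mr98}, but we know of no published decision
procedure for termination, even in that case.

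We give such a procedure for a class of higher-order systems modulo AC, obtained
by removing the strictness requirement from the General Schema with multiset
status (Theorem~\ref{thm-main}). We then show that the two conditions defining
the class are needed (Theorem~\ref{thm-undec}) and determine the complexity of
the ground case (Theorem~\ref{thm-ground}). The proof uses minimal
non-terminating terms as in the dependency pair method \cite{ag00,mu04}, in its
version based on computability \cite{ks07}, and the linear algebra of Petri nets
\cite{murata89}. Its main point is that a loop can consume only terms from a
finite set that we can compute.

Our calculus is smaller than that of \cite{blanqui03}: higher-order rules are
simply typed and there is no rewriting on types. We do not answer the questions
on local confluence and path orderings raised there.

\section{The calculus}

Types are built from \emph{base types} with $\Rightarrow$. We fix a finite set
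of \emph{symbols}. A symbol $f$ has argument types $T_1,\dots,T_n$, which are
arbitrary, and an output type, which is a base type. Terms are the well-typed
expressions of the grammar
\[
t,u ::= x \mid \lambda x.t \mid t\,u \mid f(t_1,\dots,t_n),
\]
up to renaming of bound variables. A term is \emph{algebraic} if it is made of
variables and symbols only.

A \emph{rule} $l\to r$ is a pair of terms of the same base type such that $l$ is
algebraic and headed by a symbol, and $\FV(r)\subseteq\FV(l)$. The right-hand
side may contain abstractions and applications. Its bound variables are always
chosen outside $\FV(l)$. Throughout, $\cR$ is a finite set of rules.

\section{Rewriting modulo AC}

Every symbol is declared to be \emph{free}, \emph{commutative} or \emph{AC}.
Free and commutative symbols are called \emph{ordinary}. There may be several AC
symbols, and $+$ stands for any of them. Both arguments of a commutative symbol
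have the same type, and both arguments of an AC symbol have its output type. Let
$\sim$ be the congruence generated by
\[
f(x,y)=f(y,x),\qquad x+y=y+x,\qquad (x+y)+z=x+(y+z)
\]
for $f$ commutative and $+$ AC. Its classes are finite and computable.
\emph{From now on we identify equivalent terms.}

We write $t\to t'$ if some representative of $t$ is rewritten into some
representative of $t'$ by one $\beta$-step or one $\cR$-step. This relation is
finitely branching and stable by context and substitution. A term is SN if it
has no infinite reduction, and $\cR$ is SN if all terms are. As linear equations
commute with $\beta$ \cite{blanqui03}, this is the same as the strong
normalization of the relation $\to_\beta\cup\,{\sim}{\to_\cR}$ studied there. A
\emph{loop} is a reduction $t\to^+C[t]$, where the context $C$ may be empty. A
system with a loop is not SN.

Let $\rhd$ be the transitive closure of the relation
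$f(t_1,\dots,t_n)\rhd t_i$. If $t\rhd u$, we call $u$ a \emph{strict subterm} of
$t$. For instance, $a+b+c\rhd a+c$. Let $\succ$ be the transitive closure of
${\to}\cup{\rhd}$. For a set or multiset $M$ of terms, let
\[
\dn{M}=\{u\mid t\succeq u\text{ for some }t\in M\}.
\]
A step in a subterm can be lifted to the whole term, so $t\succeq u$ iff
$t\to^*t'\unrhd u$ for some $t'$. It follows that $\succ$ is well-founded on SN
terms. By K\"onig's lemma, if $M$ is finite and its elements are SN, then
$\dn{M}$ is a finite and computable set of SN terms.

Every term $t$ is, in a unique way, the sum of a non-empty multiset $\sm{t}$ of
terms not headed by $+$, its \emph{summands}. A step from $t$ has one of two
forms:
\begin{itemize}
\item a \emph{local} step replaces a summand $q$ by $\sm{q'}$, where $q\to q'$;
\item a \emph{top} step replaces a sub-multiset $\sm{l\sigma}$ by
$\sm{r\sigma}$, where $l\to r$ is a rule headed by $+$.
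\end{itemize}

\section{Conditions of decidability}

Let $\ge$ be the smallest quasi-ordering on ordinary symbols such that $f\ge g$
whenever $g$ occurs in the right-hand side of a rule headed by $f$. If $f$ is
ordinary, a \emph{recursive call} of a rule $f(\vec l)\to r$ is an occurrence in
$r$, possibly under abstractions, of a term $g(\vec u)$ with $g$ ordinary and
$g\ge f$.

For finite multisets of terms, we write $U\sqsubseteq L$ if there are
decompositions
\[
L=K\uplus X,\qquad U=K\uplus Y\uplus G
\]
such that every element of $Y$ is a strict subterm of an element of $X$, and
every element of $G$ is a closed term of base type. We say that $K$ is
\emph{kept} and $X$ is \emph{consumed}. The multiset extension of the subterm
ordering \cite{dm79} is the case where $X$ is not empty and $G$ is empty.

\begin{definition}[Tame systems]
$\cR$ is \emph{tame} if every rule $l\to r$ satisfies the following conditions.
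\begin{description}
\item[(T1)] If $l=f(\vec l)$ with $f$ ordinary, then every free variable of $r$
of functional type is one of the $l_i$, and $\{\vec u\}\sqsubseteq\{\vec l\}$ for
every recursive call $g(\vec u)$.
\item[(T2)] If $l$ is headed by an AC symbol $+$, then
$\sm{r}\sqsubseteq\sm{l}$.
\end{description}
\end{definition}

We fix the decompositions witnessing these conditions once and for all. No
linearity or confluence is required, and calls that are not recursive are
unrestricted. For example, the following rules form a tame system. They define a
recursor, an iterator on multisets, and the operations of an abelian group.
\[
\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
rec(0,u,F) & u & rec(s(x),u,F) & F\,x\,rec(x,u,F)\\
it(F,sg(x)) & F\,x & it(F,x+y) & it(F,x)+it(F,y)\\
x+e & x & x+(-x) & e\\
-(-x) & x & -(x+y) & (-x)+(-y)
\end{array}
\]

Every first-order system whose right-hand sides are ground terms or variables is
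tame. In the absence of AC symbols, so are the right-shallow right-linear systems
and the semi-constructor systems.

Tame systems may fail to terminate for quite different reasons:
\begin{itemize}
\item The rule $h(s(x),y)\to h(y,s(x))$ loops on $h(s(0),s(0))$, a term that does
not occur in it.
\item The rules $a+a+b\to c+c+c$ and $c+c\to a+b$ terminate, but they loop if the
second one is replaced by $c+c\to a+a+b$.
\item If $t$ is a closed term of System T of type $nat$, adding the rule
$g(s(x))\to g(t)$ creates a loop as soon as the value of $t$ is not $0$.
\end{itemize}

\begin{theorem}[Decidability]\label{thm-main}
A tame system is SN iff it has no loop. Moreover, it is decidable whether a given
tame system is SN.
\end{theorem}

Condition (T2) is a real restriction: it rejects $x+s(y)\to s(x+y)$ when $+$ is
AC, although this rule is tame when $+$ is only commutative.
Section~\ref{sec-undec} shows that one cannot freely allow the rules of an AC
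symbol to build new summands.

\section{Decidability proof}

In this section $\cR$ is tame, and $A$ is the finite set of closed terms of base
type occurring in its right-hand sides.

Following Tait \cite{glt89}, a term of base type is \emph{computable} if it is
SN, and a term $t$ of type $T\Rightarrow U$ is computable if $t\,u$ is computable
for all computable $u$ of type $T$. No rule or equation applies at the root of an
application or an abstraction. So the usual proofs show that computable terms are
SN, that their reducts are computable, that variables are computable, and that
$\lambda x.t$ is computable if $t\{x\mapsto u\}$ is for all computable $u$. We
call a term $g(\vec t)$ \emph{minimal} if it is not SN although the $t_i$ are
computable.

\begin{lemma}\label{lem-min}
Assume that $\sigma$ maps $\FV(r)$ to computable terms and that $r\sigma$ is not
computable. Then there are an occurrence $g(\vec u)$ in $r$ and an extension
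$\sigma'$ of $\sigma$ to the variables bound above it such that
$g(\vec u)\sigma'$ is minimal.
\end{lemma}

\begin{proof}
By induction on $r$, which cannot be a variable. If $r=r_1r_2$, then some
$r_i\sigma$ is not computable. If $r=\lambda x.r'$, then
$r'(\sigma\cup\{x\mapsto u\})$ is not computable for some computable $u$. If
$r=g(\vec u)$, then either $r\sigma$ is minimal or some $u_i\sigma$ is not
computable.\qed
\end{proof}

For terms headed by ordinary symbols, let $t\call t'$ if $t'$ results from one
step in an argument of $t$, or if $t=l\sigma$ and $t'=u\sigma$ for a recursive
call $u$ of a rule $l\to r$. By (T1), $\FV(u)\subseteq\FV(l)$. Hence $t\call t'$
implies $t\to C[t']$ for some context $C$.

\begin{definition}[Cycles and pumps]
A \emph{cycle} is a sequence $t\call^+t$ where the arguments of $t$ are SN. A
\emph{pump} is a reduction $t\to^+t'$ such that, for some AC symbol $+$, the
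summands of $t$ are SN and $\sm{t}\subseteq\sm{t'}$.
\end{definition}

Cycles and pumps both yield loops. We analyze them together. When the elements of
$A$ are SN, let $Q=\dn{A}$. A \emph{move} on a finite multiset of SN terms
removes a sub-multiset, which it \emph{consumes}, and \emph{produces} finitely
many terms, each of which belongs to $Q$ or is $\prec$ some consumed term.

A step of $\call$ from a term with SN arguments is a move on the multiset of
arguments. Indeed, a step in an argument consumes that argument, and a call
consumes $X\sigma$ and produces $Y\sigma\uplus G$.

Likewise, a step from a term with SN summands is a move on the multiset of
summands. This is clear for a local step. A top step consumes the summands of the
elements of $X\sigma$ and produces those of $Y\sigma\uplus G$. If $v\in Y$ is a
strict subterm of $w\in X$, then $w$ is not a variable. So $w\sigma$ is a single
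summand, and every summand of $v\sigma$ is a strict subterm of it.

\begin{lemma}\label{lem-moves}
Assume that the elements of $A$ are SN, and let $M_0,M_1,\ldots$ be a sequence of
moves.
\begin{enumerate}
\item Every element of every $M_i$ belongs to the finite set $Q\cup\dn{M_0}$.
\item If $M_0\subseteq M_n$, then all the terms consumed or produced by the first
$n$ moves belong to $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is immediate. For the second, let $M^\circ$ be the multiset of
the elements of $M$ that are not in $Q$. A produced term outside $Q$ is smaller
than a consumed term, which is outside $Q$ too since $Q$ is downward closed. So a
move that consumes only elements of $Q$ produces only elements of $Q$ and leaves
$M^\circ$ unchanged. Any other move makes $M^\circ$ strictly smaller in the
multiset extension of $\succ$. Since $M_0^\circ\subseteq M_n^\circ$, there is no
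move of the second kind.\qed
\end{proof}

\begin{lemma}\label{lem-alt}
If the elements of $A$ are SN and $\cR$ is not SN, then there is a cycle or a
pump.
\end{lemma}

\begin{proof}
Assume first that some minimal term is headed by an AC symbol $+$. Its summands
are SN. By Lemma~\ref{lem-moves}, the summands met along an infinite reduction
from it range over a finite set. Dickson's lemma then gives a pump.

Assume now that all minimal terms have ordinary heads. There is a minimal term
$t_0$, by Lemma~\ref{lem-min} applied to the identity substitution. Given a
minimal term $t_i$, take an infinite reduction from it. As the arguments of $t_i$
are SN, this reduction has a first step at the root. So $t_i\call^*l\sigma$ for a
rule $l\to r$, the arguments of $l\sigma$ are computable, and $r\sigma$ is not SN.
Let $x\in\FV(r)$. If $x$ has a functional type, then $x\sigma$ is an argument of
$l\sigma$ by (T1). Otherwise $x\sigma$ is a subterm of base type of an SN term. In
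both cases $x\sigma$ is computable. Lemma~\ref{lem-min} therefore gives a minimal
term $t_{i+1}=g(\vec u)\sigma'$ with $g(\vec u)$ occurring in $r$.

The heads of the $t_i$ decrease for $\ge$, so they are all equivalent from some
index $k$ on. From there on, the chosen occurrences are recursive calls, and
$t_k\call^+t_{k+1}\call^+\cdots$. By Lemma~\ref{lem-moves}, the arguments of these
terms range over a finite set. Two of the terms are thus equal, which gives a
cycle.\qed
\end{proof}

The next lemma removes the hypothesis on $A$.

\begin{lemma}\label{lem-loop}
If $\cR$ is not SN, then it has a loop.
\end{lemma}

\begin{proof}
Assume that there is no loop. By Lemma~\ref{lem-alt}, some element of $A$ is not
SN. Write $a\gg a'$ if $a\to^+C[a']$ for some $C$. This relation is transitive
and, as there is no loop, irreflexive. Choose $a$ minimal for $\gg$ among the
elements of $A$ that are not SN.

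Let $\cR'$ be the set of rules used in the reductions starting from $a$. It is
tame, since its recursive calls are recursive calls of $\cR$, and it is not SN. If
a closed term $a'$ of base type occurs in a right-hand side of $\cR'$, then
$a\gg a'$. So $a'$ is SN for $\cR$, and hence for $\cR'$. Lemma~\ref{lem-alt}
applied to $\cR'$ now gives a loop, a contradiction.\qed
\end{proof}

It remains to detect pumps and cycles. Both may involve terms outside $Q$, but by
Lemma~\ref{lem-moves} such terms are only inspected and never consumed.

\begin{lemma}\label{lem-pump}
Assume that the elements of $A$ are SN. There is a terminating test that succeeds
if there is a pump, and succeeds only if there is a loop.
\end{lemma}

\begin{proof}
For an AC symbol $+$, let $P_+$ be the finite set of the following steps:
\begin{itemize}
\item $q\to q'$, where $q\in Q$ has the output type of $+$;
\item $l\tau\to r\tau$, where $l\to r$ is a rule headed by $+$ and $\tau$ maps each
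variable of $l$ to itself or to an element of $Q$ of the same type.
\end{itemize}
The \emph{effect} of a step $v\to v'$ is the integer vector $\sm{v'}-\sm{v}$,
indexed by terms. The test asks whether, for some $+$, a non-empty multiset of
steps of $P_+$ has a total effect $\ge0$. This is a homogeneous system of linear
inequalities, which can be solved over the rationals. If the test succeeds, let
$t$ and $t'$ be the sums of the sources and of the targets of these steps. Then
$t\to^+t'$ and $\sm{t}\subseteq\sm{t'}$, which is a loop.

Conversely, the total effect of a pump is $\ge0$. It therefore suffices to find,
for each step of a pump, a step of $P_+$ whose effect is at least as large. By
Lemma~\ref{lem-moves}, all consumed summands are in $Q$. This settles local steps.
For a top step $l\sigma\to r\sigma$, define $x\tau$ for $x\in\FV(l)$ as follows.
\begin{itemize}
\item If $x$ occurs in an element $w$ of $X$ that is not a variable, let
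$x\tau=x\sigma$. This term is in $Q$ because $w\sigma$ is.
\item Otherwise, if $x$ is itself an element of $X$, let $x\tau$ be any one summand
of $x\sigma$. It is consumed, so it is in $Q$.
\item Otherwise, let $x\tau=x$.
\end{itemize}
The kept part $K$ does not contribute to the effect. All the variables of $Y$ fall
under the first case, so $Y\tau=Y\sigma$. Finally, the summands of $X\tau$ form a
sub-multiset of those of $X\sigma$. So the effect of $l\tau\to r\tau$ is at least
that of $l\sigma\to r\sigma$.\qed
\end{proof}

For cycles, we use the fact that the solvability of a finite system of first-order
equations over free, commutative and AC symbols is decidable \cite{fages87,bs96}.

\begin{lemma}\label{lem-cycle}
Assume that the elements of $A$ are SN. There is a terminating test that succeeds
if there is a cycle, and succeeds only if there is a loop.
\end{lemma}

\begin{proof}
Let $m$ be the largest arity. Fix a set $Z$ of $m$ fresh variables for each
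argument type of a symbol. A \emph{scheme} is a term $f(\vec v)$ with $f$ ordinary
and all the $v_i$ in $Q\cup Z$. Let $N$ be the number of schemes.

The test asks whether there are schemes $s_0,\dots,s_n$, with $1\le n\le N$ and
$s_n=s_0$, and a substitution $\theta$, such that for every $i<n$ one of the
following holds:
\begin{itemize}
\item $s_{i+1}$ results from one step in an argument of $s_i$;
\item $s_i\theta=l_i\theta$ and $s_{i+1}\theta=u_i\theta$, where $u_i$ is a
recursive call of a freshly renamed rule with left-hand side $l_i$.
\end{itemize}
If so, then $s_0\theta\call^+s_0\theta$ and there is a loop.

Conversely, take a shortest cycle $t_0\call\cdots\call t_n=t_0$. By
Lemma~\ref{lem-moves}, all the $t_i$ have the same arguments outside $Q$, and these
are never rewritten. There are at most $m$ of them. Replacing distinct ones by
distinct variables of $Z$ turns $t_0,\dots,t_{n-1}$ into pairwise distinct schemes.
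So $n\le N$ and the test succeeds.

To carry out the test, enumerate the finitely many choices of schemes, rules and
calls. Each choice leaves a system of equations on $\theta$. Apart from closed
subterms, its two sides are algebraic. Regard each maximal closed subterm that is
an application or an abstraction as a free constant, one for each $\sim$-class.
This gives a first-order unification problem, and a solution $\theta$ gives a
unifier of it by abstracting applications and abstractions in the same way.

Conversely, an untyped unifier can be made well typed. For a type $T$, let
$\rho_T(f(\vec t))=f(\rho_{T_1}(t_1),\dots,\rho_{T_k}(t_k))$ if $f$ is a symbol or
one of the above constants, with argument types $T_1,\dots,T_k$ and output type
$T$. Let $\rho_T$ map every other term to a fixed variable of type $T$. These maps
respect $\sim$. Applying $\rho_T$ to the value of each unknown of type $T$
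therefore gives a well-typed solution.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
The first claim is Lemma~\ref{lem-loop}. For the second, run two searches in
parallel. One enumerates all finite reductions, looking for a loop. The other
explores the reduction trees of the elements of $A$. If the latter does not stop,
then $\cR$ is not SN and the former stops by Lemma~\ref{lem-loop}.

If a loop is found, $\cR$ is not SN. If the exploration stops, the elements of $A$
are SN and we compute $Q$. By Lemmas~\ref{lem-alt}, \ref{lem-pump} and
\ref{lem-cycle}, $\cR$ is then SN iff both tests fail.\qed
\end{proof}

\section{Undecidability}\label{sec-undec}

In the rest of the paper there is a single base type and all terms are algebraic
and first-order.

\begin{theorem}\label{thm-undec}
Termination modulo one AC symbol is undecidable for systems in which all rules but
one satisfy (T1) and (T2), the remaining rule being
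\begin{enumerate}
\item[(a)] $f(x,y,w,z)\to g(p,p,z,z)$, or
\item[(b)] $x+y+k\to g(p,p,x,y)$,
\end{enumerate}
where $f$ and $g$ are free symbols and $p$ and $k$ are constants. This holds for
each of the two forms separately.
\end{theorem}

So multisets cannot be replaced by sets in (T1), and the rules of an AC symbol
cannot be allowed to make calls as ordinary rules do, even linear ones. Part (a) is
in line with the undecidability of termination for flat systems \cite{ght07}.

\begin{proof}
We use the familiar device of running a machine on a bounded supply and restarting
it when it halts (see for instance \cite{mayr03}). Take a two-counter machine with
initial state $q_0$ and halting state $q_h$. Whether it halts from $(q_0,0,0)$ is
undecidable \cite{minsky67}. The \emph{numeral} $\bar n$ is the sum of $n+1$ copies
of $p$. If state $q$ increments the first counter and goes to $q'$, we take
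\begin{align*}
V_q(x,y,v+v+w,z)&\to W_q(x,v,v,y,w,z),\\
W_q(x,x+p,v,y,w,z)&\to V_{q'}(v,y,w,z).
\end{align*}
If $q$ decrements the first counter and goes to $q'$, or goes to $q''$ when this
counter is zero, we take
\begin{align*}
V_q(x+p,y,w+p,z)&\to V_{q'}(x,y,w,z),\\
V_q(p,y,w+p,z)&\to V_{q''}(p,y,w,z).
\end{align*}
The second counter is treated symmetrically, the rule for $W_q$ being then
$W_q(x,y+p,v,y,w,z)\to V_{q'}(x,v,w,z)$. To these \emph{instruction rules} we add
the \emph{restart rules}
\begin{align*}
\text{(a)}\quad & V_{q_h}(x,y,w,z)\to V_{q_0}(p,p,z,z),\\
\text{(b)}\quad & V_{q_h}(x,y,w,z)\to z+z+k,\qquad x+y+k\to V_{q_0}(p,p,x,y).
\end{align*}
Both systems have the required form. If the machine halts, then
$V_{q_0}(p,p,\bar n,\bar n)$ rewrites to itself for $n$ large enough.

Assume that the machine does not halt. Call a term \emph{regular} if, for some
reachable configuration $(q,m,n)$, it is of the form $V_q(\bar m,\bar n,w,z)$, or of
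the form $W_q(\bar m,v,v',\bar n,w,z)$ where $v'=v$ in case $v$ is a numeral.
Numerals are irreducible, and no step produces a numeral. So a step inside an
argument preserves regularity. An instruction step at the root does too, by
inspection of the rules. No term headed by $V_{q_h}$ is regular, and every term
$V_{q_0}(p,p,w,z)$ is.

Give weight $0$ to $p$ and to variables, give weight $1$ to $k$, and let the weight
of a sum be the sum of the weights. If $t$ is headed by some $V_q$ or $W_q$ and its
arguments have total weight $e$, give $t$ the weight $e$ if it is regular and $2e+2$
otherwise. Instruction steps do not increase the weight of the redex, and restart
steps decrease it strictly. The same holds for the whole term, since the regular
subterms above the redex remain regular. So a reduction contains finitely many
restart steps. As every instruction step decreases the size of the term, both
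systems terminate.\qed
\end{proof}

\section{Ground systems}

For ground rules modulo AC, reachability includes Petri net reachability, which is
Ackermann-hard \cite{co21,leroux21}. Termination also depends on reachability
questions, but it turns out to be far easier.

\begin{theorem}\label{thm-ground}
Termination of finite ground systems modulo $\sim$ is PSPACE-complete. It is already
PSPACE-hard with one AC symbol, one unary symbol and constants.
\end{theorem}

Let $\cR$ be ground. In this section, the \emph{arguments} of a term headed by $+$
are its summands. Let $S$ be the smallest set that contains both sides of every rule
and is closed under taking arguments. It has linearly many elements.

For $B\subseteq S\times S$ and an AC symbol $+$, let $\cN_+(B)$ be the Petri net
whose places are the elements of $S$ not headed by $+$, with a transition replacing
$\sm{s}$ by $\sm{s'}$ for each $(s,s')\in B$. We call $B$ \emph{sound} if $s\to^+s'$
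for all $(s,s')\in B$. In that case, a run of $\cN_+(B)$ gives a reduction that is at
least as long. We call $B$ \emph{saturated} if it is transitive, contains $\cR$, and
contains every pair $(s,s')\in S\times S$ such that
\begin{enumerate}
\item[(i)] $s=f(\vec s)$ and $s'=f(\vec s\,')$ with $f$ ordinary, each pair
$(s_i,s_i')$ is in $B$ or has equal components, and at least one is in $B$; or
\item[(ii)] some $\cN_+(B)$ has a non-empty run from $\sm{s}$ to $\sm{s'}$.
\end{enumerate}

We now explain how to turn a reduction into a run. Fix $+$. A step is \emph{external}
if it replaces a sub-multiset $\sm{l}$ of the summands by $\sm{r}$, for some rule
$l\to r$. Any other step is \emph{internal}. It takes place within one summand and
preserves its head, so summands can be followed through internal steps. A summand is
\emph{born} at the start or by an external step. It \emph{dies} when an external step
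removes it. Its value at birth is in $S$ if it is born by an external step or if the
initial term is in $S$. Its value at death is always in $S$.

Suppose that $B$ contains $\cR$, as well as the pair $(q,q')$ whenever a summand is
born as $q$ and dies as $q'$ after at least one internal step. We then obtain a run of
$\cN_+(B)$ by firing the external steps in order, each one preceded by the transitions
$(q,q')$ of the summands that it removes. In this run, a summand that has not died
keeps its value at birth.

\begin{lemma}\label{lem-sat}
If $B$ is saturated, $s,s'\in S$ and $s\to^+s'$, then $(s,s')\in B$.
\end{lemma}

\begin{proof}
By induction on the length of the reduction and then on the size of $s$. If some step
rewrites the whole term, that step is a pair of $\cR$, and we conclude by induction and
transitivity. Otherwise the head never changes. If it is ordinary, we apply the
induction hypothesis to the arguments and use (i).

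Assume that the head is $+$. The internal steps undergone by a summand lead from an
element of $S$ to an element of $S$, whether it dies or ends as a summand of $s'$.
Either they are fewer than the steps of the whole reduction, or they start from an
argument of $s$. So the induction hypothesis applies to them. Take the run described
above and complete it by the transitions of the surviving summands. It is non-empty and
leads from $\sm{s}$ to $\sm{s'}$, so (ii) applies.\qed
\end{proof}

A net is \emph{structurally terminating} if it has no infinite run, from any marking.
Let $\Gamma(B)$ be the graph on $S$ with an edge from $s$ to $s'$ if $s'$ is an argument
of $s$, or $(s,s')\in B$, or some $\cN_+(B)$ has a non-empty run from $\sm{s}$ to a
marking containing $s'$.

\begin{lemma}\label{lem-crit}
Let $B$ be sound and saturated. Then $\cR$ terminates iff every $\cN_+(B)$ is
structurally terminating and $\Gamma(B)$ is acyclic.
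\end{lemma}

\begin{proof}
The conditions are necessary, since runs give reductions and every edge of $\Gamma(B)$
is in $\succ$. Conversely, assume that the nets are structurally terminating and that
$\cR$ does not terminate.

We claim that, if $t$ is not SN and its arguments are SN, then some $s'\in S$ is not SN,
and that there is an edge from $t$ to this $s'$ if $t\in S$. Take an infinite reduction
from $t$.

If $t$ has an ordinary head, let $s'$ be the result of the first step at the root, and
use Lemma~\ref{lem-sat}.

Assume that $t$ is headed by $+$. If all summands were SN at birth, there would be
infinitely many external steps. Discard the initial summands that never die, and replace
the other initial summands by their values at death. By Lemma~\ref{lem-sat}, the
construction above would then give an infinite run of $\cN_+(B)$, which is impossible. So
some external step gives birth to a summand $s'\in S$ that is not SN. If $t\in S$, the run
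up to that step provides the edge. This proves the claim.

Applied to a smallest term that is not SN, the claim shows that some element of $S$ is not
SN. Each such element has an edge to another one, either because it has an argument that
is not SN or by the claim. So $\Gamma(B)$ has a cycle.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-ground}]
\emph{Upper bound.} Let $\Delta$ be the incidence matrix of a net. By Dickson's lemma, the
net is structurally terminating iff no non-zero vector $y\ge0$ satisfies $\Delta y\ge0$.
This can be tested in polynomial time. When it holds, linear programming duality
\cite{schrijver86} gives non-negative integer weights on the places, with polynomially
many bits, such that every transition strictly decreases the total weight. Runs from
$\sm{s}$ then have at most exponential length, and their markings can be stored in
polynomial space. By guessing a run and using Savitch's theorem, we can therefore answer in
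polynomial space the questions on runs that occur in (ii) and in the definition of
$\Gamma(B)$.

Start with $B=\cR$ and repeat the following. If some $\cN_+(B)$ is not structurally
terminating, answer that $\cR$ does not terminate. Otherwise, add to $B$ a missing pair
required by transitivity, (i) or (ii). The relation $B$ remains sound, so a negative answer
is correct. After at most $|S|^2$ rounds no pair is missing, and we conclude by
Lemma~\ref{lem-crit}.

\emph{Lower bound.} Acceptance by a deterministic linear bounded automaton is
PSPACE-complete. Take such an automaton and an input $a_1\ldots a_n$, with at most $2^m$
configurations, where $m$ is polynomial. We use constants $(q,i)$ for the state and the head
position, $[i,a]$ for the cells, $d_0,\dots,d_m$ and $\ok$. Let
$\init=(q_0,1)+[1,a_1]+\cdots+[n,a_n]+d_m$. The rules are
\[
\begin{array}{r@{~\to~}l@{\qquad}l}
(q,i)+[i,a]+d_0 & (q',i')+[i,a'] & \text{for each move of the automaton},\\
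d_{j+1} & d_j+d_j & \text{for }j<m,\\
(q,i) & \ok & \text{for }q\text{ accepting},\\
\ok+e & \ok & \text{for }e=d_0\text{ or }e=[i,a],\\
f(\ok) & f(\init).
\end{array}
\]
We have $\init\to^*\ok$ iff the input is accepted. In that case $f(\init)$ loops.

Assume that the input is rejected. Count the occurrences of $f$ whose argument is not a
reduct of $\init$, in zero or more steps. No step increases this number, and the last rule
decreases it. The other rules decrease the total weight of the constants, when $d_j$ weighs
$3^j$, $(q,i)$ weighs $2$ and the remaining constants weigh $1$. So the system terminates.
Since PSPACE is closed under complement, termination is PSPACE-hard.\qed
\end{proof}

\section{Conclusion}

When recursive calls are only required not to increase, the General Schema no longer
guarantees strong normalization, but it still confines its failures to loops. Once the closed
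terms of the right-hand sides are known to terminate, these loops can be detected modulo AC by
unification and linear programming.

Several questions remain. We have not treated dependent or polymorphic types, nor recursion on
constructors with functional arguments. It would also be useful to find a decidable class in
which AC symbols may be defined by structural recursion. Finally, the systems of
Theorem~\ref{thm-undec} are not right-linear, so we do not know whether termination modulo AC
is decidable for all right-shallow right-linear systems.

\end{document}
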